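\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{\indent Theorem}
\newtheorem{lemma}[theorem]{\indent Lemma}
\newtheorem{corollary}[theorem]{\indent Corollary}
\theoremstyle{remark}
\newtheorem{remark}{\indent Remark}
\theoremstyle{definition}
\newtheorem{example}{\indent Example}
\newcommand{\Int}[1]{{\left[{#1}\right\rangle}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\code}{\mathcal{C}}
\newcommand{\Height}{\mathsf{h}}
\newcommand{\Thr}{\mathsf{t}}
\newcommand{\Supp}{\mathsf{Supp}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\bm{\lambda}}
\newcommand{\hh}{\widehat{\bm{h}}}

\begin{document}
\title{The Height Profile of High-Rate\\ Analog Error-Correcting Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
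\maketitle

\begin{abstract}
The ability of a linear $[n,n{-}r]$ code over $\Real$ to handle outlying errors in analog vector--matrix multiplication is governed by its height profile. This work determines which height profiles are asymptotically attainable when the rate tends to $1$ and the number of errors is fixed. The main result is a converse theorem: every high-rate code, however dense its parity checks, is matched in its first $m$ heights by a code with a sparse $0$--$1$ parity-check matrix of large girth and the same asymptotic rate. It follows that the $m$-height is at least $(\gamma_m - o(1))\,n/r$ whenever $r/n \to 0$, where $\gamma_m$ is the value of an optimization problem on trees with at most $m$ vertices. This bound is attained when $r/n^{1-1/m} \to \infty$. It is further shown that $\gamma_m = m$ for $m \le 5$, that $\gamma_6 = 3 + 2\sqrt{2}$, and that $\gamma_m = \sqrt{24m} + O(1)$. Thus, the known sparse constructions are asymptotically optimal for correcting one or two errors, but not for three or more. For single-error correction, the sharp asymptotic height is also found for all $r = n^{\alpha + o(1)}$, where $0 < \alpha < 1$ and $1/\alpha$ is not an integer.
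\end{abstract}

\begin{IEEEkeywords}
Fault-tolerant computing, height profile, linear codes over the real field, low-density parity-check codes, vector--matrix multiplication.
\end{IEEEkeywords}

\section{Introduction}
\label{sec:intro}

Analog circuits for vector--matrix multiplication perturb every entry of their output slightly, and may corrupt a few entries severely. Roth~\cite{Roth} proposed protecting such a computation by making its ideal output a codeword of a linear code $\code$ over $\Real$. Perturbations of magnitude at most $\delta$ are ignored, whereas outlying errors of magnitude above $\Delta$ must be caught. He proved that a decoder that locates $\tau$ outlying errors and detects $\sigma$ more exists if and only if
\[
\Delta/\delta \ge 2\bigl(\Height_{2\tau+\sigma}(\code) + 1\bigr) ,
\]
where $(\Height_m(\code))_m$ is the \emph{height profile} of $\code$, to be defined below. The basic question of the theory is therefore how small these heights can be for a given length and redundancy. The aim of this work is to answer that question, with sharp constants, for codes of high rate.

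We first fix some notation. We write $\Int{n}$ for $\{0,1,\ldots,n{-}1\}$, and $\Supp(\bm{x})$ and $\|\bm{x}\|_p$ for the support and the $L_p$ norm of a real vector $\bm{x}$. All codes are linear $[n,n{-}r]$ codes over $\Real$ with $0 < r < n$. Let $|\bm{c}|_{(0)} \ge |\bm{c}|_{(1)} \ge \cdots \ge |\bm{c}|_{(n-1)}$ be the sorted magnitudes of the entries of $\bm{c} \in \Real^n$. For $m \in \Int{n}$, the \emph{$m$-height} of $\code$ is
\[
\Height_m(\code) = \max_{\bm{c} \in \code \setminus \{\bm{0}\}} \frac{|\bm{c}|_{(0)}}{|\bm{c}|_{(m)}} ,
\]
which is infinite if some denominator is zero. It will be convenient to work with
\[
\Thr_m(\code) = \Height_m(\code) + 1 ,
\]
which is one half of the smallest feasible ratio $\Delta/\delta$. We denote by $\Thr_m(n,r)$ the infimum of $\Thr_m(\code)$ over all $[n,n{-}r]$ codes, and we use the convention $1/\infty = 0$.

Roth, Zhu, Yuan, Siegel, and Jiang~\cite{RZYSJ} gave several characterizations of the height profile of a given code. We will use their Theorem~2, which can be stated as follows: if $m \ge 1$ and $\Thr_m(\code) < \infty$, then
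\[
\Thr_m(\code) = \max_{\Sub} \, \max_{i \in \Sub} \, \min \Bigl\{ \|\bm{y}\|_1 \,:\, \bm{y} \in \code^\perp, \; y_i = 1, \; y_j = 0 \textrm{ for } j \in \Sub \setminus \{i\} \Bigr\} ,
\]
where $\Sub$ ranges over the $m$-subsets of $\Int{n}$. Call $\bm{y} \in \code^\perp$ a \emph{unit dual codeword} if $\|\bm{y}\|_1 = 1$. Thus, when $\Thr_m(\code) < \infty$, for every $\Sub \subseteq \Int{n}$ of size at most $m$ and every $i \in \Sub$ there is a unit dual codeword with
\begin{equation}
\label{eq:dual}
y_i \ge 1/\Thr_m(\code) \quad \textrm{and} \quad y_j = 0 \;\; \textrm{for all } j \in \Sub \setminus \{i\} .
\end{equation}

It was pointed out in~\cite{RZYSJ} that no general lower bounds on the heights were available. Several have appeared since, for $m \le 2$. Jiang \emph{et al.}~\cite{JLHBZH} proved that $\Thr_1(n,r) \ge n/r$. Li \emph{et al.} (see the account in~\cite[\S\S I--II]{JLHH}) sharpened this to $\Thr_1(n,r) = \lceil n/r \rceil$ and determined $\Thr_2(n,2)$. For fixed $r \ge 2$, their construction and the converse in~\cite{JLHH} show that $\Thr_2(n,r)$ has order $n^{1+1/(r-1)}$. On the constructive side, Roth~\cite[Proposition~6]{Roth} obtained $\Thr_2(n,r) \le \lceil 2n/r \rceil$ for even $r$ with $n \le r(r-1)$. Using disjunct matrices, Wei and Roth~\cite{WeiRoth} obtained
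\begin{equation}
\label{eq:WeiRoth}
\Thr_m(n,r) \le m \cdot n/r
\end{equation}
for a wide family of parameters with $r \ge m\sqrt{n}$. These works leave open whether arbitrary real parity-check matrices can do better than such sparse ones.

In Section~\ref{sec:trees}, we state our main theorem. It describes the asymptotically attainable values of $(\Thr_1,\ldots,\Thr_m)$ through a recursion on colored trees, and shows that sparse $0$--$1$ parity-check matrices attain all of them. The converse part is proved in Section~\ref{sec:structure}. The difficulty is that the dual codewords in~(\ref{eq:dual}) are bounded only in $L_1$ norm and may have full support. We show that, nevertheless, a positive fraction of the coordinates of any good high-rate code behaves like a low-density parity-check code.

In Section~\ref{sec:gamma}, we deduce that for fixed $m$,
\[
\Thr_m(n,r) = (\gamma_m + o(1)) \cdot \frac{n}{r} \qquad \textrm{when} \quad r/n \to 0 \quad \textrm{and} \quad r/n^{1-1/m} \to \infty ,
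\]
where the lower bound requires only $r/n \to 0$. We also evaluate $\gamma_m$, exactly for $m \le 6$ and up to an additive constant in general. It turns out that the factor $m$ in~(\ref{eq:WeiRoth}) is optimal if and only if $m \le 5$.

Finally, in Section~\ref{sec:single}, we consider single-error correction at smaller redundancies, where the optimal factor is a staircase function of $\log n/\log r$.

\section{Height via colored trees}
\label{sec:trees}

\subsection{Attainable height profiles}

A \emph{type} is a vector $\lam = (\lambda_s)_{s \in \Int{D}}$ of positive reals, of any length $D \ge 1$. We refer to the indexes $s$ as \emph{colors}. The \emph{cost} of $\lam$ is
\[
\nu(\lam) = \sum_{s \in \Int{D}} 1/\lambda_s ,
\]
and $\lam$ is \emph{normalized} if $\nu(\lam) = 1$. A normalized type models a code in which each coordinate lies in one parity check of each color, and the checks of color $s$ have weight about $\lambda_s n/r$.

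A \emph{colored tree} is a finite rooted tree whose edges have colors in $\Int{D}$, subject to the following rule. Call a color \emph{free} at a vertex $v$ if it is not the color of the edge from $v$ to its parent (at the root, all colors are free). Then each edge from $v$ to a child must have a color that is free at $v$. Several children may share a color, and we let $\mathrm{ch}(v,s)$ be the set of children that are joined to $v$ by color $s$.

Given a type $\lam$, the \emph{value} of a vertex is defined, from the leaves up, by
\begin{equation}
\label{eq:W}
W(v) = \min_{s \textrm{ free at } v} \Bigl( \lambda_s + \sum_{w \in \mathrm{ch}(v,s)} W(w) \Bigr) ,
\end{equation}
where an empty minimum is $\infty$. We let $W_m(\lam)$ be the largest value of the root among all colored trees with at most $m$ vertices. The function $\lam \mapsto W_m(\lam)$ is nondecreasing in each entry and homogeneous of degree~$1$.

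The next theorem is our main result.

\begin{theorem}
\label{thm:main}
Let $m$ be a positive integer. Then the following holds.
\begin{itemize}
\item[(i)] For every $\eps > 0$ there is $\rho_0 > 0$ with the following property. For every $[n,n{-}r]$ code $\code$ with $r/n \le \rho_0$ there is a normalized type $\lam$ such that
\[
\frac{1}{\Thr_\mu(\code)} \le \frac{r}{n} \Bigl( \frac{1}{W_\mu(\lam)} + \eps \Bigr) , \quad \mu = 1,2,\ldots,m .
\]
\item[(ii)] Let $\lam$ be a normalized type. If $r/n \to 0$ and $r/n^{1-1/m} \to \infty$, then there are $[n,n{-}r]$ codes $\code$ such that
\[
\Thr_\mu(\code) \le (1 + o(1)) \cdot W_\mu(\lam) \cdot \frac{n}{r} , \quad \mu = 1,2,\ldots,m .
\]
\end{itemize}
\end{theorem}

Since one type serves all $\mu \le m$ in part~(i), the theorem also determines the trade-offs among the different entries of the profile.

\begin{example}
\label{ex:m=2}
Suppose that $\lambda_0 \le \lambda_1 \le \cdots$. Then $W_1(\lam) = \lambda_0$ and $W_2(\lam) = \lambda_1$, the latter being attained by a single edge of color $0$ (with $W_2(\lam) = \infty$ when $D = 1$). Hence, as $r/n \to 0$, every code satisfies
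\[
\frac{1}{\Thr_1(\code)} + \frac{1}{\Thr_2(\code)} \le (1 + o(1)) \cdot \frac{r}{n} ,
\]
and types of length $2$ attain this bound. In particular, codes that are asymptotically optimal for detecting one error are worse than optimal for correcting one error by an unbounded factor, in the range of part~(ii).\qed
\end{example}

\subsection{Construction}

Part~(ii) is obtained by a standard greedy construction of Tanner graphs of large girth, in the spirit of~\cite{Gallager}. Large girth plays a similar role in codes with sequential recovery from erasures~\cite{BKK}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The assumptions imply that $r \to \infty$ and $(n/r)^{m-1} = o(r)$. Fix $\eps > 0$. For each color $s$, take $q_s = \lfloor r/\lambda_s \rfloor$ initially empty checks, each allowed to hold at most
\[
\ell_s = \lceil (1+\eps) n/q_s \rceil = (1 + \eps + o(1)) \cdot \lambda_s n/r
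\]
coordinates. We insert the $n$ coordinates one at a time, each into one check of every color, so that no cycle of the Tanner graph passes through $m$ or fewer coordinates.

To see that this can be done, choose the $D$ checks of the new coordinate successively. At least $q_s - n/\ell_s \ge \eps q_s/(1+\eps)$ checks of color $s$ are not full. We only need to avoid those that are joined to an already chosen check by a path through at most $m-1$ coordinates. Their number is at most $D (1 + D \max_s \ell_s)^{m-1} = o(r)$, so a choice exists.

There are at most $r$ checks. Let $\code$ be an $(n{-}r)$-dimensional space of vectors whose entries sum to zero on every check. Take a nonzero $\bm{c} \in \code$ and $\mu \le m$. Let $\Sub$ index $\mu$ largest entries of $\bm{c}$ (in magnitude), let $i \in \Sub$ index the largest, and write $\beta = |\bm{c}|_{(\mu)}$. The coordinates in $\Sub$ and their checks span a forest. Root the component of $i$ at $i$, and put $w$ in $\mathrm{ch}(v,s)$ when $w$ lies directly below a check of color $s$ that lies directly below $v$. This defines a colored tree, whose values we compute for the type $\bm{\ell} = (\ell_s)_s$.

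For any color $s$ that is free at $v$, the check of that color gives
\[
|c_v| \le (\ell_s - 1)\beta + \sum_{w \in \mathrm{ch}(v,s)} |c_w| .
\]
By induction, $|c_v| \le (W(v) - 1)\beta$ whenever $W(v) < \infty$. Taking $v = i$, we get
\[
\Thr_\mu(\code) \le W_\mu(\bm{\ell}) \le (1 + \eps + o(1)) \cdot W_\mu(\lam) \cdot n/r .
\]
The result follows by letting $\eps$ tend to $0$ sufficiently slowly.
\end{proof}

\subsection{Dual bound on trees}

For the converse we need a dual form of~(\ref{eq:W}). The \emph{checks} of a colored tree are the pairs $B = (v,s)$ where $s$ is free at $v$. Such a check has color $s$, and it contains $v$ and the vertices in $\mathrm{ch}(v,s)$. Each vertex then lies in exactly one check of each color. We write $\lambda_B$ for $\lambda_s$ when $B$ has color $s$.

\begin{lemma}
\label{lem:tree}
Given a colored tree with root $i$, assign a real number $z_B$ to each of its checks and let $Z_v = \sum_{B \ni v} z_B$. Then
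\[
|Z_i| \le \frac{1}{W(i)} \sum_B \lambda_B |z_B| + \sum_{v \ne i} |Z_v| .
\]
\end{lemma}

\begin{proof}
Fix a finite $T$ with $0 < T \le W(i)$ and let $U(v) = \min\{T, W(v)\}$. By~(\ref{eq:W}), for every color $s$ that is free at $v$,
\[
U(v) \le \lambda_s + \sum_{w \in \mathrm{ch}(v,s)} U(w) .
\]
Let $x_v$ be the sum of $z_{(v,s)}$ over the free colors at $v$. Then $x_i = Z_i$, and $z_{(v,s)} = Z_w - x_w$ for every $w \in \mathrm{ch}(v,s)$. Therefore,
\[
U(v) |x_v| \le \sum_{s \textrm{ free at } v} \Bigl( \lambda_s |z_{(v,s)}| + \sum_{w \in \mathrm{ch}(v,s)} U(w) \bigl( |x_w| + |Z_w| \bigr) \Bigr) .
\]
When we sum over all $v$, the terms $U(w)|x_w|$ with $w \ne i$ cancel, leaving
\[
T |Z_i| \le \sum_B \lambda_B |z_B| + T \sum_{v \ne i} |Z_v| .
\]
Now divide by $T$ and let $T \to W(i)$.
\end{proof}

\section{Sparse structure of high-rate codes}
\label{sec:structure}

In this section, we prove Theorem~\ref{thm:main}(i). We first find a parity-check matrix whose columns are nearly sparse, then extract a system of checks from it, and finally embed colored trees in that system.

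\subsection{Normal form of the parity-check matrix}

The next lemma uses determinant maximization, as in the position of Lewis for subspaces of $L_p$~\cite{Lewis}; the related John ellipsoid was applied to analog codes in~\cite{JLHH}. Two features are specific to our setting. The columns are measured in a norm that lies between $L_1$ and $L_2$, and the matrix has $2r$ rows rather than $r$.

\begin{lemma}
\label{lem:normal}
Let $\code$ be an $[n,n{-}r]$ code and let $R \ge 1$. There are vectors $\bm{h}_j = (h_{j,a})_a$ and $\bm{f}_j = (f_{j,a})_a$ in $\Real^{2r}$, for $j \in \Int{n}$, such that the following holds with
\[
\omega_j = \bm{f}_j \cdot \bm{h}_j \quad \textrm{and} \quad \mathcal{A}_j = \bigl\{ a \in \Int{2r} \,:\, |f_{j,a}| = 1 \bigr\} .
\]
\begin{itemize}
\item[(a)] $\|\bm{f}_j\|_\infty \le 1$, $\|\bm{f}_j\|_2 \le R$, and $f_{j,a} h_{j,a} \ge 0$ for all $j$ and $a$.
\item[(b)] $\sum_j \omega_j = r$, and $\sum_j f_{j,a} h_{j,a} \le 1$ for every $a$.
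\item[(c)] The entries of $\bm{h}_j$ outside $\mathcal{A}_j$ form a vector of $L_2$ norm at most $\omega_j/R$.
\item[(d)] For every unit dual codeword $\bm{y}$, the vector $\bm{u} = \sum_j y_j \bm{f}_j$ satisfies $\|\bm{u}\|_\infty \le 1$ and $\|\bm{u}\|_2 \le 4$. Moreover, $y_j = \bm{u} \cdot \bm{h}_j$ and $|y_j| \le \omega_j$ for all $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal{K} = \{ \bm{f} \in \Real^{2r} : \|\bm{f}\|_\infty \le 1, \, \|\bm{f}\|_2 \le R \}$ and define the norm $\|\bm{v}\|_* = \max_{\bm{f} \in \mathcal{K}} \bm{f} \cdot \bm{v}$. This norm is at most $\|\bm{v}\|_1$, and it does not increase when an entry of $\bm{v}$ is set to zero. Let $(\bm{p}_j)_{j \in \Int{n}}$ be the columns of an $r \times n$ parity-check matrix of $\code$. For $2r \times r$ matrices $A$ of rank $r$, consider
\[
\Phi(A) = \sum_{j \in \Int{n}} \|A \bm{p}_j\|_* - \frac{1}{2} \ln \det (A^\top A) .
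\]
The first term is a norm of $A$. Hence $\Phi(A) \to \infty$ when $A$ grows without bound or approaches a matrix of lower rank, and $\Phi$ attains its minimum. Fix a minimizer $A$ and let $\bm{h}_j = A \bm{p}_j$.

At the minimum, the gradient $A (A^\top A)^{-1}$ of $\frac12 \ln\det(A^\top A)$ is a subgradient of the first term. Thus, there are $\bm{f}_j \in \mathcal{K}$ with $\bm{f}_j \cdot \bm{h}_j = \|\bm{h}_j\|_*$ such that $A (A^\top A)^{-1} = \sum_j \bm{f}_j \bm{p}_j^\top$. Multiplying by $A^\top$ on the right, we obtain
\begin{equation}
\label{eq:projection}
\sum_{j \in \Int{n}} \bm{f}_j \bm{h}_j^\top = \Pi ,
\end{equation}
where $\Pi$ is the orthogonal projection onto the column space of $A$. The trace of $\Pi$ is $r$ and its diagonal entries are at most $1$, which proves~(b).

Since $\bm{f}_j$ maximizes $\bm{f} \cdot \bm{h}_j$ over $\mathcal{K}$, there is a Lagrange multiplier $\zeta \ge 0$ such that $\bm{f}_j$ maximizes $\bm{f} \cdot \bm{h}_j - (\zeta/2)\|\bm{f}\|_2^2$ over $[-1,1]^{2r}$, and either $\zeta = 0$ or $\|\bm{f}_j\|_2 = R$. It follows that $h_{j,a} = \zeta f_{j,a}$ for $a \notin \mathcal{A}_j$, and that $f_{j,a} h_{j,a} \ge \zeta f_{j,a}^2$ for all $a$. This proves~(a). It also shows that $\omega_j \ge \zeta R^2$, while the vector in~(c) has norm at most $\zeta R$; so~(c) holds.

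Turning to~(d), there is a vector $\bm{u}$ in the column space of $A$ such that $y_j = \bm{u} \cdot \bm{h}_j$ for all $j$. By~(\ref{eq:projection}), $\bm{u} = \Pi \bm{u} = \sum_j y_j \bm{f}_j$. In particular $\bm{u} \in \mathcal{K}$, so $\|\bm{u}\|_\infty \le 1$ and $|y_j| \le \|\bm{h}_j\|_* = \omega_j$.

It remains to bound $\|\bm{u}\|_2$. Pick $b \in \Int{2r}$ with $\Pi_{b,b} \le 1/2$, and let $A'$ be obtained from $A$ by replacing row $b$ with $\bm{u}^\top A$. This replaces $h_{j,b}$ with $y_j$, so the first term of $\Phi$ grows by at most $\|\bm{y}\|_1 = 1$. Let $\bm{v}$ be column $b$ of $\Pi$, so that $\|\bm{v}\|_2^2 = \Pi_{b,b}$. We have $A'^\top A' = A^\top (I - \bm{v}\bm{v}^\top + \bm{u}\bm{u}^\top) A$, and both $\bm{u}$ and $\bm{v}$ lie in the column space of $A$. Hence,
\[
\frac{\det(A'^\top A')}{\det(A^\top A)} = \bigl(1 - \|\bm{v}\|_2^2\bigr)\bigl(1 + \|\bm{u}\|_2^2\bigr) + (\bm{u} \cdot \bm{v})^2 \ge \frac{1 + \|\bm{u}\|_2^2}{2} .
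\]
Since $\Phi(A') \ge \Phi(A)$, this ratio is at most $e^2$. Thus $\|\bm{u}\|_2^2 \le 2e^2 - 1 < 16$.
\end{proof}

\subsection{Extracting a system of checks}

A \emph{check system} on a set $\FF$, with colors $\Int{D}$, is a finite collection $\BB$ of labeled subsets of $\FF$, called checks. Each check has a color, and each element of $\FF$ lies in exactly one check of each color. The system also carries a reflexive and symmetric relation on $\BB$, called \emph{conflict}. A set of checks is \emph{independent} if no two distinct checks in it conflict.

\begin{lemma}
\label{lem:structure}
For every positive integer $m$ and $\eps \in (0,1]$ there are positive constants $\eta$, $L$, and $\rho_0$ with the following property. Let $\code$ be an $[n,n{-}r]$ code with $\rho = r/n \le \rho_0$ and $\Thr_1(\code) \le 1/(3\eps\rho)$. Then there exist a normalized type $\lam$ of length $D \le L$, a set $\FF \subseteq \Int{n}$ of size at least $\eta n$, and a check system $\BB$ on $\FF$ with $|\BB| \le Lr$, such that the following holds.
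\begin{itemize}
\item[(P1)] Each check conflicts with at most $L$ checks, and the $D$ checks of any element of $\FF$ are independent.
\item[(P2)] For every $B \in \BB$ and every $\BB' \subseteq \BB$ with $|\BB'| \le mD$, there are more than $m$ elements of $B$ whose checks, other than $B$, conflict with no member of $\BB'$.
\item[(P3)] For every unit dual codeword $\bm{y}$ there are reals $(z_B)_{B \in \BB}$ such that
\[
\Bigl| y_i - \sum_{B \ni i} z_B \Bigr| \le 2\eps\rho \quad \textrm{for all } i \in \FF ,
\]
and, for every independent set $\BB'$ with $|\BB'| \le mD$,
\[
\sum_{B \in \BB'} \lambda_B |z_B| \le (1 + 5\eps)\rho .
\]
\end{itemize}
\end{lemma}

The proof passes to a homogeneous subfamily of the columns, as in the delta-system method~\cite{Furedi}, and uses the pigeonhole choice of scale that is familiar from regularity lemmas.

\begin{proof}
Define
\[
R = \lceil 8/\eps \rceil, \quad K = R^2, \quad N = mK, \quad M = 4K^3/\eps^2, \quad Q = \lceil 2K/\eps \rceil, \quad \eta = \frac{\eps}{8K^2 (Q+1)^K} .
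\]
Starting with $\theta_0 = \eps^5/N^7$, define for $g \in \Int{K^2}$
\[
L_g = 2K \bigl( K (1 + M/\theta_g)(2Q+1) \bigr)^K \quad \textrm{and} \quad \theta_{g+1} = \min \Bigl\{ \frac{\theta_g}{2}, \, \frac{\eps\eta}{2 N L_g^2} \Bigr\} .
\]
Let $L = \lceil \max_g L_g \rceil$ and $\rho_0 = \eta/(4mL)$. All these constants depend only on $m$ and $\eps$. We apply Lemma~\ref{lem:normal} with this $R$, and refer to the indexes in $\Int{2r}$ as rows. Throughout, $\bm{y}$ is a unit dual codeword and $\bm{u}$ is as in part~(d) of that lemma. By~(\ref{eq:dual}) and part~(d),
\begin{equation}
\label{eq:omega}
\omega_j \ge 1/\Thr_1(\code) \ge 3\eps\rho , \quad j \in \Int{n} .
\end{equation}

\emph{Step 1: Rounding.} Since $\sum_j \omega_j = \rho n$, the set $\FF_0 = \{ i : \omega_i \le (1+\eps)\rho \}$ has size at least $\eps n/(1+\eps) \ge \eps n/2$. Let $\xi = \eps\rho/K$. For $i \in \FF_0$, obtain $\hh_i$ from $\bm{h}_i$ by zeroing the entries outside $\mathcal{A}_i$ and rounding the others, toward zero, to integer multiples of $\xi$. By part~(a), $|\mathcal{A}_i| \le K$ and
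\begin{equation}
\label{eq:L1}
\|\hh_i\|_1 \le \omega_i \le (1+\eps)\rho \le Q\xi .
\end{equation}
By parts~(c) and~(d),
\begin{equation}
\label{eq:approx}
|y_i - \bm{u} \cdot \hh_i| \le K\xi + 4\omega_i/R \le 2\eps\rho .
\end{equation}
Some unit dual codeword has $y_i \ge 3\eps\rho$, so $\hh_i \ne \bm{0}$.

\emph{Step 2: Overlaps.} The \emph{overlap} of rows $a$ and $b$ is
\[
\kappa(a,b) = \sum_{j \in \Int{n}} \omega_j f_{j,a}^2 f_{j,b}^2 .
\]
We need two properties of this quantity. First, by~(\ref{eq:omega}),
\begin{equation}
\label{eq:codegree}
\bigl| \{ i \in \FF_0 \,:\, a,b \in \Supp(\hh_i) \} \bigr| \le \kappa(a,b)/(\eps\rho) .
\end{equation}
Second, if $\XX$ is a set of at most $N$ rows in which any two distinct rows have overlap at most $\theta_0$, then
\begin{equation}
\label{eq:disjoint}
\sum_{a \in \XX} |u_a| \le 1 + 2\eps .
\end{equation}
Indeed, the left-hand side is at most $\sum_j |y_j| \sum_{a \in \XX} |f_{j,a}|$. Let $\mathcal{J}$ be the set of indexes $j$ such that $|f_{j,a}| > \eps/N$ for at least two rows $a \in \XX$. The inner sum is at most $1 + \eps$ when $j \notin \mathcal{J}$, and at most $N$ otherwise. Also,
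\[
\sum_{j \in \mathcal{J}} |y_j| \le \sum_{j \in \mathcal{J}} \omega_j \le (N/\eps)^4 \cdot N^2 \theta_0 = \eps/N ,
\]
and~(\ref{eq:disjoint}) follows.

Call a row $a$ \emph{heavy} if $\sum_b \kappa(a,b) > M$. By parts~(a) and~(b), $\sum_{a,b} \kappa(a,b) \le K^2 r$, so there are at most $K^2 r/M$ heavy rows. By the same parts, each row lies in $\Supp(\hh_i)$ for at most $1/\xi$ indexes $i$. We remove from $\FF_0$ all $i$ such that $\Supp(\hh_i)$ contains a heavy row. At most $K^2 r/(M\xi) = \eps n/4$ indexes are removed, leaving a set $\FF_1$ of size at least $\eps n/4$.

\emph{Step 3: Defining the checks.} Let $G_g$ be the graph on the rows that are not heavy, in which distinct rows are adjacent if their overlap exceeds $\theta_g$. Its degrees are at most $M/\theta_g$. For $i \in \FF_1$, there are fewer than $K^2$ pairs of distinct rows in $\Supp(\hh_i)$. Hence, we can choose $g = g(i) \in \Int{K^2}$ such that none of these pairs has its overlap in $(\theta_{g+1}, \theta_g]$. Split $\Supp(\hh_i)$ into the connected components of the subgraph that it induces in $G_g$. The restrictions of $\hh_i$ to these components, listed in some order, are the \emph{pieces} of $i$. They are vectors in $\Real^{2r}$ whose sum is $\hh_i$.

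By~(\ref{eq:L1}), the list of the $L_1$ norms of the pieces takes at most $(Q+1)^K$ values. So there is a subset $\FF_2 \subseteq \FF_1$, of size at least $2\eta n$, on which both $g$ and this list are constant. Write the list as $(\rho\alpha_s)_{s \in \Int{D}}$, where $1 \le D \le K$. Let $\alpha = \sum_s \alpha_s \le 1 + \eps$, and define the normalized type $\lam$ by $\lambda_s = \alpha/\alpha_s$.

For a color $s$ and a vector $\bm{v}$, the check with label $(s,\bm{v})$ consists of all $i \in \FF_2$ whose $s$th piece is $\bm{v}$; we keep only nonempty checks. Two checks $(s,\bm{v})$ and $(s',\bm{v}')$ \emph{conflict} if there are $a \in \Supp(\bm{v})$ and $b \in \Supp(\bm{v}')$ with $a = b$ or $\kappa(a,b) > \theta_0$.

A given row lies in at most $(K(1 + M/\theta_g))^{K-1}$ connected sets of at most $K$ vertices of $G_g$. It therefore lies in the supports of at most
\[
X = K \cdot \bigl(K(1 + M/\theta_g)\bigr)^{K-1} (2Q+1)^K
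\]
checks. Consequently, there are at most $2rX \le L_g r$ checks, and each conflicts with at most $K(1 + M/\theta_0) X \le L_g$ checks. By the choice of $g$, rows from different pieces of the same element have overlap at most $\theta_{g+1}$. This proves~(P1). Together with~(\ref{eq:codegree}), it also shows that any two distinct checks have at most $\theta_{g+1}/(\eps\rho)$ elements in common.

\emph{Step 4: Pruning.} As long as some nonempty check has fewer than $\eta/(L_g\rho)$ remaining elements, we delete these elements from $\FF_2$. In total, at most $L_g r \cdot \eta/(L_g\rho) = \eta n$ elements are deleted. Let $\FF$ be the remaining set and let $\BB$ consist of the checks that remain nonempty.

To verify~(P2), note that at most $N L_g$ checks conflict with some member of $\BB'$. Those among them that differ from $B$ cover at most
\[
N L_g \cdot \frac{\theta_{g+1}}{\eps\rho} \le \frac{\eta}{2 L_g \rho}
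\]
elements of $B$. At least $\eta/(2L_g\rho) \ge 2m$ elements of $B$ are left.

To verify~(P3), let $z_B = \bm{u} \cdot \bm{v}$ for the check $B$ with label $(s,\bm{v})$. The first inequality in~(P3) is then~(\ref{eq:approx}). Let $a(B)$ be a row $a \in \Supp(\bm{v})$ that maximizes $|u_a|$. We have
\[
\lambda_B |z_B| \le \lambda_s \rho \alpha_s |u_{a(B)}| \le (1+\eps)\rho \, |u_{a(B)}| .
\]
As $B$ ranges over an independent set, the rows $a(B)$ are distinct and have pairwise overlaps at most $\theta_0$. The second inequality now follows from~(\ref{eq:disjoint}), since $(1+\eps)(1+2\eps) \le 1 + 5\eps$.
\end{proof}

\subsection{Embedding the trees}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
It suffices to prove the claim for $\eps \in (0,1]$, with $(2m+5)\eps$ in place of $\eps$. Let $\rho_0$ be as in Lemma~\ref{lem:structure} and write $\rho = r/n$. If $\Thr_1(\code) > 1/(3\eps\rho)$, then $1/\Thr_\mu(\code) < 3\eps\rho$ for all $\mu \ge 1$ and any normalized type will do. Otherwise, take $\lam$, $\FF$, and $\BB$ from that lemma. Fix $\mu \le m$ with $\Thr_\mu(\code) < \infty$, and fix a colored tree that attains $W_\mu(\lam)$.

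We map the vertices of the tree one-to-one into $\FF$, treating parents before their children. The root is mapped to any element $i \in \FF$. To place a vertex $w \in \mathrm{ch}(v,s)$, let $B$ be the check of color $s$ that contains the image of $v$, and let $\BB'$ consist of all checks of the elements chosen so far. By~(P2), there is an unused element of $B$ whose other checks conflict with no member of $\BB'$, and we map $w$ to it. Since conflict is reflexive, these other checks are new. Using also~(P1), we see that the checks of the tree correspond one-to-one to an independent set of at most $mD$ checks in $\BB$, with the same colors and incidences.

Let $\Sub$ be the image of the tree and let $\bm{y}$ be as in~(\ref{eq:dual}), with $\mu$ in place of $m$. Take $(z_B)_B$ from~(P3). In the notation of Lemma~\ref{lem:tree}, we have $Z_i \ge 1/\Thr_\mu(\code) - 2\eps\rho$, and $|Z_v| \le 2\eps\rho$ for $v \ne i$. That lemma and~(P3) then yield
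\[
\frac{1}{\Thr_\mu(\code)} \le \frac{(1+5\eps)\rho}{W_\mu(\lam)} + 2m\eps\rho \le \rho \Bigl( \frac{1}{W_\mu(\lam)} + (2m+5)\eps \Bigr) ,
\]
where the last step uses $W_\mu(\lam) \ge \min_s \lambda_s \ge 1$.
\end{proof}

\begin{remark}
The constant $\rho_0$ is explicit but extremely small, so the proof gives no useful numerical bound for short codes. Also, $m$ is held fixed as the rate tends to $1$; no claim is made about a number of errors that is proportional to $n$.\qed
\end{remark}

\section{Smallest height at high rates}
\label{sec:gamma}

We now specialize to a single entry of the profile. Define
\[
\gamma_m = \inf_{\lam} \, \nu(\lam) \cdot W_m(\lam) ,
\]
where $\lam$ ranges over all types. By homogeneity, this is also the infimum of $W_m(\lam)$ over the normalized types. The next corollary is immediate from Theorem~\ref{thm:main}.

\begin{corollary}
\label{cor:gamma}
Fix a positive integer $m$. If $r/n \to 0$, then
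\[
\Thr_m(n,r) \ge (\gamma_m - o(1)) \cdot n/r .
\]
If, in addition, $r/n^{1-1/m} \to \infty$, then $\Thr_m(n,r) = (\gamma_m + o(1)) \cdot n/r$.
\end{corollary}

It remains to evaluate the constants.

\begin{theorem}
\label{thm:gamma}
The following holds.
\begin{itemize}
\item[(i)] $\gamma_m = m$ for $m \le 5$.
\item[(ii)] $\gamma_6 = 3 + 2\sqrt{2}$, and $\gamma_m < m$ for all $m \ge 6$.
\item[(iii)] $\sqrt{24m} - 18 \le \gamma_m \le \sqrt{24m}$ for all $m$.
\end{itemize}
\end{theorem}

\begin{proof}
From $W_1(\lam) = \min_s \lambda_s$ we get $\gamma_1 = 1$, so assume that $m \ge 2$. Given a type $\lam$, let $\varphi_s(k)$ be the largest value of $\sum_{w \in \mathrm{ch}(i,s)} W(w)$ over all colored trees with root $i$ in which the subtrees of the vertices in $\mathrm{ch}(i,s)$ have at most $k$ vertices in total. Let $N_s$ be the smallest $k \ge 0$ such that $\lambda_s + \varphi_s(k) > 1$. The branches of different colors at the root can be chosen separately. Hence, by~(\ref{eq:W}), the smallest tree whose root has value greater than $1$ has $1 + \sum_s N_s$ vertices. By homogeneity,
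\begin{equation}
\label{eq:gammaN}
\gamma_m = \inf \Bigl\{ \nu(\lam) \,:\, \textstyle\sum_s N_s \ge m \Bigr\} .
\end{equation}

\emph{Lower bounds.} Let $\lam$ satisfy the constraint in~(\ref{eq:gammaN}), where $\lambda_0 \le \lambda_1 \le \cdots$, and write $x_s = 1/\lambda_s$. We have $D \ge 2$, since otherwise $\varphi_0(1) = \infty$ and $N_0 \le 1$. Attaching $k$ leaves shows that
\begin{equation}
\label{eq:leaves}
\varphi_0(k) \ge k\lambda_1 \quad \textrm{and} \quad \varphi_s(k) \ge k\lambda_0 \;\; \textrm{for } s \ge 1 .
\end{equation}
Also, a vertex with a child of color $0$ has value at least $\lambda_1$. Attaching such two-vertex trees shows that
\begin{equation}
\label{eq:pairs}
\varphi_s(k) \ge \lfloor k/2 \rfloor \lambda_1 \quad \textrm{for } s \ge 1 .
\end{equation}

Note that $N_s \ge 1$ if and only if $x_s \ge 1$. If $\lambda_1 > 1$, then~(\ref{eq:leaves}) would give $\sum_s N_s \le 1$; so $N_0, N_1 \ge 1$. By~(\ref{eq:leaves}),
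\[
\lambda_0 + (N_0 - 1)\lambda_1 \le 1 \quad \textrm{and} \quad \lambda_1 + (N_1 - 1)\lambda_0 \le 1 .
\]
We divide these inequalities by $\lambda_1$ and $\lambda_0$, respectively, and add them. Since $\lambda_0/\lambda_1 + \lambda_1/\lambda_0 \ge 2$, we get
\begin{equation}
\label{eq:N0N1}
N_0 + N_1 \le x_0 + x_1 .
\end{equation}
If $N_s \le 1$ for all $s \ge 2$, then $\nu(\lam) \ge \sum_s N_s \ge m$. Otherwise, (\ref{eq:leaves}) gives $\lambda_0 + \lambda_s \le 1$ for some $s \ge 2$. The Cauchy--Schwarz inequality then yields
\[
\nu(\lam) \ge \frac{1}{\lambda_0} + \frac{2}{\lambda_s} \ge (1 + \sqrt{2})^2 .
\]
We conclude that
\begin{equation}
\label{eq:small}
\gamma_m \ge \min \bigl\{ m, \, 3 + 2\sqrt{2} \bigr\} .
\end{equation}

Next, let $b = x_0 + x_1$ and $c = \sum_{s \ge 2} x_s$. We have $\min\{x_0, 2x_1\} \le 2b/3$ and $1 - \lambda_s \le x_s/4$. For $s \ge 2$ with $N_s \ge 1$, it follows from~(\ref{eq:leaves}) and~(\ref{eq:pairs}) that
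\[
N_s \le 2 + \min\{x_0, 2x_1\} \cdot (1 - \lambda_s) \le (2 + b/6) \, x_s .
\]
Combining this with~(\ref{eq:N0N1}), we obtain
\[
m \le b + (2 + b/6)\,c \le \frac{(b+12)(c+6)}{6} \le \frac{(\nu(\lam) + 18)^2}{24} ,
\]
which is the lower bound in~(iii).

\emph{Upper bounds.} The all-$1$ type of length $m$ shows that $\gamma_m \le m$. For
\[
\lam = \bigl( \sqrt{2} - 1, \; 2 - \sqrt{2}, \; 2 - \sqrt{2} \bigr)
\]
we have $\nu(\lam) = 3 + 2\sqrt{2}$ and $\lambda_s + \varphi_s(1) = 1$ for all three colors, so $\sum_s N_s \ge 6$. Appending an entry $1$ to this type any number of times adds, each time, $1$ to the cost and at least $1$ to this lower bound on $\sum_s N_s$. Together with~(\ref{eq:small}), this proves~(i) and~(ii).

For~(iii), let $p$ and $q$ be positive integers and let $\beta = 1/(2p)$. Take $\lambda_0 = \beta$, $\lambda_1 = 2\beta$, and $q$ further entries equal to $1/2$. Consider a vertex $v$ whose subtree has $k$ vertices. At least one of the colors $0$ and $1$ is free at $v$. By induction, $W(v) \le 2k\beta$, and $W(v) \le (2k-1)\beta$ if color $0$ is free at $v$. Hence,
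\begin{equation}
\label{eq:phi01}
\varphi_0(k) \le 2k\beta \quad \textrm{and} \quad \varphi_1(k) \le (2k-1)\beta , \quad k \ge 1 .
\end{equation}
Suppose now that both colors are free at $v$, and that their branches at $v$ have $k_0$ and $k_1$ vertices. If $k_1 \ge 1$, then~(\ref{eq:phi01}) gives $W(v) \le \beta \min\{2k_0 + 1, 2k_1 + 1\}$. If $k_1 = 0$, then $W(v) \le \beta \min\{2k_0 + 1, 2\}$. In both cases $W(v) \le \beta(k_0 + k_1 + 1) \le k\beta$. Thus, $\varphi_s(k) \le k\beta$ for $s \ge 2$.

These estimates give $N_0, N_1 \ge p$, and $N_s \ge p + 1$ for $s \ge 2$. Therefore,
\[
\sum_s N_s \ge 2p + q(p+1) \ge (p+1)(q+1) \quad \textrm{and} \quad \nu(\lam) = 3p + 2q .
\]
The choice $p + 1 = \lceil \sqrt{2m/3} \, \rceil$ and $q + 1 = \lceil \sqrt{3m/2} \, \rceil$ satisfies the constraint in~(\ref{eq:gammaN}), with $\nu(\lam) \le \sqrt{24m}$.
\end{proof}

\begin{example}
\label{ex:small}
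In terms of the thresholds, correcting $\tau = 1$, $2$, or $3$ outlying errors at high rates requires $\Delta/\delta$ to be asymptotically at least
\[
4\,n/r , \quad 8\,n/r , \quad \textrm{or} \quad (6 + 4\sqrt{2})\,n/r \approx 11.66\,n/r ,
\]
respectively. The first two values are attained by the sparse codes in~\cite{Roth} and~\cite{WeiRoth}. For $\tau = 3$, the bound~(\ref{eq:WeiRoth}) gives $12\,n/r$, using six checks per coordinate. The optimum is attained with only three checks per coordinate: one of weight about $(1 + \sqrt{2})\,n/r$ and two of weight about $(2 + \sqrt{2})\,n/r$.\qed
\end{example}

\section{Single-error correction at small redundancy}
\label{sec:single}

For $m = 2$, Corollary~\ref{cor:gamma} is sharp when $r/\sqrt{n} \to \infty$. When $r$ is smaller, the check system in Lemma~\ref{lem:structure} must contain short cycles, and these force a larger height.

\begin{theorem}
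\label{thm:staircase}
Fix a positive integer $p$. If $r^p/n \to 0$, then
\[
\Thr_2(n,r) \ge (p + 1 - o(1)) \cdot n/r .
\]
If, in addition, $r^{p+1}/n \to \infty$, then $\Thr_2(n,r) = (p + 1 + o(1)) \cdot n/r$.
\end{theorem}

\begin{proof}
We start with the lower bound. Fix $\eps \in (0,1]$ and write $\rho = r/n$. It suffices to show that, when $n/r^p$ is large enough, every $[n,n{-}r]$ code satisfies
\begin{equation}
\label{eq:staircase}
\frac{1}{\Thr_2(\code)} \le \frac{(1+5\eps)\rho}{p+1} + 4\eps\rho .
\end{equation}
We may assume that $\Thr_2(\code) \le 1/(3\eps\rho)$, so Lemma~\ref{lem:structure} applies with $m = 2$. Order the colors so that $\lambda_0 \le \lambda_1 \le \cdots$. Since $\lam$ is normalized, $\lambda_s \ge s + 1$.

Classify the elements of $\FF$ according to their checks of colors $s < p$. Some class has at least $\eta n/(Lr)^p$ elements, a number that tends to infinity. We claim that this class contains distinct elements $i$ and $j$ such that the set $\BB'$ of checks that contain exactly one of them is independent.

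This is clear if two elements of the class have the same $D$ checks. Otherwise, we use the sunflower lemma~\cite{ErdosRado}: among more than $D!\,(k-1)^D$ distinct $D$-sets, there are $k$ whose pairwise intersections all equal the same kernel. We apply it with $k = DL + 2$ to the sets of checks of the elements in the class, and let $i$ be one of the $k$ resulting elements. At most $DL$ checks conflict with a check of $i$, and the other $DL + 1$ sets are pairwise disjoint outside the kernel. So for one of these elements, $j$, no check outside the kernel conflicts with a check of $i$. By~(P1), the claim follows.

Let $\bm{y}$ be as in~(\ref{eq:dual}) for $\Sub = \{i,j\}$. All checks in $\BB'$ have colors $s \ge p$, so $\lambda_B \ge p + 1$ for each of them. By~(P3),
\[
\frac{1}{\Thr_2(\code)} \le y_i - y_j \le \sum_{B \in \BB'} |z_B| + 4\eps\rho \le \frac{(1+5\eps)\rho}{p+1} + 4\eps\rho ,
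\]
which is~(\ref{eq:staircase}).

For the upper bound we use columns of constant weight, as in~\cite[Proposition~6]{Roth}. Let $q = \lfloor r/(p+1) \rfloor$, so that eventually $n \le q^{p+1}$. Index the coordinates by $n$ distinct words in $\mathbb{Z}_q^{p+1}$, taken from a union of $\lceil n/q \rceil$ cosets of the subgroup of constant words. For each position $s \in \Int{p{+}1}$ and symbol $x \in \mathbb{Z}_q$, require that the entries indexed by words with $x$ at position $s$ sum to zero. There are at most $r$ such checks, each of weight at most $\lceil n/q \rceil$. Let $\code$ be an $(n{-}r)$-dimensional space of solutions.

Given a nonzero $\bm{c} \in \code$, let $i$ and $j$ index its largest and second largest entries in magnitude. Some check contains $i$ but not $j$, and it gives $|c_i| \le (\lceil n/q \rceil - 1) \, |\bm{c}|_{(2)}$. Hence,
\[
\Thr_2(\code) \le \lceil n/q \rceil = (p + 1 + o(1)) \cdot n/r . \qedhere
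\]
\end{proof}

\begin{remark}
Suppose that $r = n^{\alpha + o(1)}$, where $0 < \alpha < 1$ and $1/\alpha$ is not an integer. By Theorem~\ref{thm:staircase}, the smallest ratio $\Delta/\delta$ for single-error correction is $(2\lceil 1/\alpha \rceil + o(1)) \cdot n/r$. For $m \le 5$, the codes in~\cite{WeiRoth} show that the lower bound in Corollary~\ref{cor:gamma} is attained already for some redundancies of order $\sqrt{n}$. For $m \ge 6$, we have not determined how far the condition $r/n^{1-1/m} \to \infty$ can be relaxed.\qed
\end{remark}

\end{document}
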